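\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cx}{\mathcal X}
\newcommand{\cw}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cl}{\mathcal L}
\newcommand{\ca}{\mathcal A}
\newcommand{\hm}{\operatorname{H}_{\mathcal M}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\slp}{\operatorname{sl}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title{Torsion motives of minimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
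\maketitle

\begin{abstract}
We find the least dimension of a smooth projective variety in characteristic zero whose Chow motive has a torsion summand of $p$-level $n$. It is $\frac{p^n-1}{p-1}+1$ for $n\le 2$, and $\frac{p^n-1}{p-1}+2$ for $n\ge 3$. This is the optimal form of Vishik's bound. It disproves his conjectured bound $\frac{p^n-1}{p-1}+\lceil n/2\rceil$ for every prime $p$ and every $n\ge5$. The extremal motives of higher level are defined over rational function fields, and come from a family of Rost motives on a product of elliptic curves.
\end{abstract}

\section{Introduction}

This article determines how small a torsion motive of a given level can be. A Chow motive is {\it torsion} if its identity has finite order. The first examples, inside the motives of surfaces, are due to Gorchinskiy and Orlov \cite{GO}. Vishik \cite{Vi} attached to such a motive $M$ its {\it $p$-level}, the first height $n$ at which the Morava motive $M^{K(n)}$ is non-zero. Put
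$$N=\frac{p^n-1}{p-1}.$$
For $M=(X,\rho)$ of $p$-level $n$ in characteristic zero, he proved that $\dim X\ge N$ \cite[Theorem 2.19]{Vi}. He raised this to $N+\lceil n/2\rceil$ when $M$ has non-zero \'etale cohomology, and when $n\le4$ and the field is algebraically closed \cite[Proposition 3.16, Corollary 3.19]{Vi}. He conjectured the stronger bound in all cases \cite[Conjecture 3.20]{Vi}.

We show that the optimal bound is
$$\dim X\ge N+1\quad(n\le2),\qquad\qquad \dim X\ge N+2\quad(n\ge3);$$
see Theorem \ref{main}. It holds over any field $k_0$ of characteristic zero. For every $p$, it is attained over $k_0$ if $n\le2$, and over $k_0(t_1,\dots,t_{n-2})$ if $n\ge3$. So the conjecture fails for all $n\ge5$ (Corollary \ref{false}). Over $k_0$ itself we get examples of dimension $N+n$. We do not determine the exact minimum over an algebraically closed field for $n\ge3$, and the conjecture restricted to such fields stays open for $n\ge5$.

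The inequality is a short addition to Vishik's arguments (Proposition \ref{lower}). The work lies in the examples. For $n\le2$ we obtain the projector by applying Milnor's operations to an explicit class (Proposition \ref{small}). The case $n=1$ is essentially in \cite{GO}. The fourfolds of Lin, Zhang and Zhang \cite{LZZ}, which have a split K-motive and a non-zero Brauer group, are close to the case $p=n=2$. Torsion objects of every level in the stable homotopy category, with no purity requirement, were constructed in \cite{Vi2}.

For $n\ge3$ we take a symbol of degree $n+1$ on an open part of a product of elliptic curves. We twist its Rost motive by a local system and push it to the point. The twist kills the contribution of the boundary, and after removing an elementary piece we are left with a torsion Chow motive (Proposition \ref{pure}). An isogeny of a curve with complex multiplication cuts out a summand of the required dimension and level (Proposition \ref{summand}). An unramified class, evaluated on Tate curves, shows that this summand is non-zero (Proposition \ref{nonzero}).

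Several ideas are borrowed. Our unramified classes are modelled on those of Artin--Mumford \cite{AM} and Colliot-Th\'el\`ene--Ojanguren \cite{CO}. Detecting cup products by degenerating elliptic curves goes back to Gabber \cite{Ga}. The use of a gap in weights follows Wildeshaus \cite{Wi}. Huryn and Newman \cite{HN} used complex multiplication with $2$ split to decompose torsion motives of Enriques surfaces.

\section{The lower bound}

All fields have characteristic zero. As in \cite[Section 5]{Vi}, varieties may be disconnected; see Remark \ref{conn} for connected ones. Motives are localized at $p$, which does not change $p$-primary torsion motives. We write $H^*$ and $\hm^{a,b}$ for \'etale and motivic cohomology with $\zz/p$-coefficients, and put $\Ch=\CH/p$, $\{m\}=(m)[2m]$. The number $a-b$ is the {\it diagonal}. Milnor's operation $Q_r$ raises it by $p^r$, and lowers $2b-a$ by $1$.

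Let $k(r)^*=\Omega^*\otimes_{\mathbb L}\mathbb F_p[v_r]$. The following is well known.

\begin{lem}\label{nil}
Let $A^*$ be $\Ch^*$ or $k(r)^*$. An endomorphism, of any degree, of an $A$-motive $M=(X,\rho)$ which kills $A^*(M_F)$ for all fields $F/k$ is nilpotent.
\end{lem}

\begin{proof}
Filter $A^*(M\otimes M(X))$ by the codimension of support on $X$. By localization, the graded pieces are quotients of sums of groups $A^*(M_{k(x)})$. So the endomorphism raises the filtration, and a power of it kills the class $\rho$.
\end{proof}

\begin{prop}\label{lower}
If $M=(X,\rho)$ is a torsion motive of $p$-level $n$, then $\dim X\ge N+\min(2,\lceil n/2\rceil)$.
\end{prop}

\begin{proof}
For $n=1$ this is \cite[Proposition 2.22]{Vi}. Let $n\ge2$, and suppose that the inequality fails. We adapt the proof of \cite[Proposition 3.18]{Vi}. Let $F/k$ be any extension. By \cite[Proposition 2.21, Corollary 3.10]{Vi}, the differentials $Q_0,\dots,Q_{n-1}$ are exact on $\hm^{*,*}(M_F)$. By \cite[Proposition 3.16]{Vi} and the Hochschild--Serre spectral sequence, $H^*(M_F)=0$. By the norm residue theorem, $\hm^{*,*}(M_F)$ then vanishes on the diagonals $\le1$.

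Suppose that $\xi\neq0$ lies on the lowest non-zero diagonal $j\ge2$. If $Q_r\cdots Q_0\xi=0$ with $r<n$, then $Q_{r-1}\cdots Q_0\xi=Q_r\xi'$, where $\xi'$ lies on the diagonal $j+(1+\dots+p^{r-1})-p^r<j$, and so is zero. By induction, $Q_{n-1}\cdots Q_0\xi\ne0$. But this element lies on the diagonal $j+N>\dim X$, which is impossible. Hence $\Ch^*(M_F)=0$ for all $F$. By Lemma \ref{nil}, $M$ vanishes modulo $p$, and so $M=0$, a contradiction.
\end{proof}

We will bound levels from below as follows.

\begin{lem}\label{crit}
Let $M=(X,\rho)$ be a torsion motive and $r\ge1$. If $\Ch^*(M_F)\subset Q_r\hm^{*,*}(X_F)$ for all $F/k$, then $M$ has $p$-level $>r$.
\end{lem}

\begin{proof}
We use the fibre $\mathbf\Phi_r$ of $Q_r$, as in the proof of \cite[Proposition 3.9]{Vi}. One has $\mathbf\Phi_r^{2*,*}=k(r)^*/v_r^2$, and multiplication by $v_r$ on it factors through $\Ch^*/\operatorname{Im}Q_r$. So $v_r\,k(r)^*(M_F)=v_r^2\,k(r)^*(M_F)$. This group is zero, because $v_r$ lowers the codimension, which is bounded above. By Lemma \ref{nil}, $v_r$ is nilpotent on $M^{k(r)}$. Thus $M^{K(r)}=0$, and \cite[Proposition 2.13]{Vi} applies.
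\end{proof}

All our examples have dimension less than $N+p^n$. So, once they are non-zero, their level is at most $n$ by Proposition \ref{lower}.

\section{Torsion motives of levels one and two}

In this section $k=\overline\qq$, and we identify $H^*$ of a variety with its singular cohomology.

Fix, for the rest of the paper, an elliptic curve $E/\overline\qq$ with complex multiplication by a maximal order in which $p$ splits. Then $\operatorname{End}(E)\otimes\zz_p=\zz_p\times\zz_p$ acts diagonally in some basis $u,\bar u$ of $H^1(E,\zz_p)$. So $u\times\bar u$ is a $\zz_p$-combination of divisor classes on $E\times E$. Over any field $F\supset\overline\qq$, and modulo any power of $p$, we therefore have
\begin{equation}\label{rel}
u(z)\,\bar u(z')=0\quad\text{for }z,z'\in E(F),\qquad\qquad (s)(s')=(s/s')(s-s').
\end{equation}
The second identity, for $s\neq s'$ in $F^*$, is the Steinberg relation. On a square of a variety, a prime will mark the classes coming from the second factor.

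\begin{lem}\label{proj}
Let $n\le2$ and $Q=Q_0\cdots Q_{n-1}$. Let $X$ be smooth, projective and connected of dimension $N+1$. Suppose that $a_i\in H^2(X)$ and $b_i,b\in H^n(X)$ satisfy:
\begin{itemize}
\item[$(1)$] $\sum a_i\times b_i$ vanishes at the generic point of $X\times X$;
\item[$(2)$] $Qb\ne0$, and $\sum\deg(a_i\cdot Qb)\,b_i$ is a non-zero multiple of $b$.
\end{itemize}
Then $M(X)$ has a torsion summand of $p$-level $n$.
\end{lem}

\begin{proof}
The group $\hm^{n+2,n+1}(X\times X)$ consists of the generically trivial classes in $H^{n+2}(X\times X)$, so it is finite. Apply $Q$ to it, with $Q_0$ replaced by the integral Bockstein. By \cite[Corollary 3.7]{Vi}, the image is a finite ideal $I$ of $\operatorname{End}M(X)$. The element $Q(\sum a_i\times b_i)$ of $I$ multiplies $Qb$ by a non-zero scalar, so a power of it is a non-zero projector $\rho\in I$. We have $p\rho=0$. If $n=2$, then $\rho$ modulo $p$ lies in the image of $Q_1$, and Lemma \ref{crit} applies.
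\end{proof}

\begin{lem}\label{surf}
There are a smooth projective surface $B\to E$ and a class $\lambda\in H^1(B)$ such that $\kappa=\deg(\lambda\,\bar u\,Q_0\lambda)\ne0$, while $\lambda\lambda'\bar u=\lambda\lambda'\bar u'=0$ at the generic point of $B\times B$.
\end{lem}

\begin{proof}
Let $m=p$ for odd $p$, and $m=4$ for $p=2$. Let $D$ be the smooth projective curve $y^m=x(x-1)$. Let $B\to E$ be the twist of $D$ by the $\mu_m$-torsor $u$. The multiplicities of $\dv(x)$ on $B$ are divisible by $p$, so $\lambda=(x)$ lies in $H^1(B)$.

Modulo $m$ we have $(x)+(x-1)=\pm u$, and (\ref{rel}) gives
$$(x)(x')+(x-1)(x'-1)=\pm(u-u')(x-x').$$
So $2(x)(x')$ lies in the ideal generated by $u$ and $u'$, and is killed by $\bar u$ and $\bar u'$. This gives the relations. For $p=2$ we use that $H^3(F,\zz/2)\to H^3(F,\zz/4)$ is injective, by Merkurjev's theorem.

Lift $u$ modulo $m$ to a basis vector of $H^1(E,\zz)$. Then $B(\mathbb C)=\Sigma\times S^1$, where $\Sigma$ is the mapping torus of a generator of $\mu_m$ acting on $D$. As $H_1(D,\zz)$ has rank one over $\zz[\zeta_m]$, we get $H_1(\Sigma,\zz)=\zz\oplus\zz/p$. The class $\lambda$ is non-zero on $D$. So $u,\lambda$ is a basis of $H^1(\Sigma)$, and $Q_0\lambda\ne0$ there. Since $u$ is integral, $uQ_0\lambda=0$ on $\Sigma$, and Poincar\'e duality gives $\lambda Q_0\lambda\neq0$ on $\Sigma$. Finally, $\bar u$ is non-zero on $S^1$, so $\kappa\ne0$.
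\end{proof}

\begin{prop}\label{small}
For $n\le2$ there is a torsion motive $(X,\rho)$ of $p$-level $n$ over $\overline\qq$, with non-zero \'etale cohomology and $\dim X=N+1$.
\end{prop}

\begin{proof}
For $n=1$, apply Lemma \ref{proj} to $B$ and $\lambda\bar u\times\lambda$.

Let $n=2$. Put $g(s)=\prod_{i=1}^{p+1}(s-i)$, and consider the hypersurface
$$z_1\cdots z_p=g(s)z_0^p\quad\text{in}\quad\pp^p\times\mathbb A^1.$$
The group $\Gamma=\zz/p\times\mu_p$ acts on it, by permuting $z_1,\dots,z_p$ cyclically and by scaling them. Let $Y$ be an equivariant resolution of its closure in $\pp^p\times\pp^1$, which leaves the smooth locus unchanged. The only fixed points with $s\ne\infty$ are the points $P_i$ given by $z_1=\dots=z_p=0$, $s=i$. Let $X\to B$ be the twist of $Y$ by the $\Gamma$-torsor $(\lambda,\bar u)$. Then $\dim X=p+2$.

Let $a,c\in H^1(B\Gamma)$ be the two characters. Consider the twist of $Y$ over a smooth variety approximating $B\Gamma$. At its generic point the equation says that $g(s)$ is a norm from the extension $a$, up to a factor of class $\pm c$. So $(g(s))\,a=\pm c\,a$, and this class is unramified. For a divisorial valuation $\nu$, the number $\nu(s-i)$ is $0$, $\nu(g)$ or $\nu(g)/(p+1)$. Hence $(s-i)\,a$ is unramified too. It extends to a class $v_i\in H^2_\Gamma(Y)$, unique up to divisor classes. By (\ref{rel}) and Lemma \ref{surf}, at the generic point of $X\times X$ we have
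$$\sum v_iv_i'=\pm\big(g(s)/g(s')\big)(s-s')\lambda\lambda'=\pm(s-s')(\bar u-\bar u')\lambda\lambda'=0.$$

Put $v=v_1-v_2$ and $Q=Q_0Q_1$. Where $s\ne1,2$, the function $(s-1)/(s-2)$ is a unit, and it is constant on each fixed component. So $v$ restricts to a divisor class, and $Qv$ to zero, on all fixed components except $P_1,P_2$. Likewise, $v_j|_{P_i}$ is a divisor class for $j\ne i$. Therefore $v_i|_{P_i}=\pm ca$ up to such a class. One has $Q(ca)=\pm\epsilon\,Q_0a$, where
$$\epsilon=(Q_0c)^p-Q_0c\,(Q_0a)^{p-1}$$
is the Euler class of the tangent space at $P_i$. The localization formula gives, with a sign independent of $j$,
$$\int_Yv_j\,Qv=\pm(\delta_{1j}-\delta_{2j})\,ca\,Q_0a+(\text{a divisor class})\cdot Q_0a .$$
Pull this back to $B$. The last term lies in the image of $Q_0$, so it has degree zero. Thus $\deg_X(v_jQv)=\pm\kappa(\delta_{1j}-\delta_{2j})$. Lemma \ref{proj} applies with $a_i=b_i=v_i$ and $b=v$.
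\end{proof}

\begin{rem}
The motive obtained for $n=1$ would be excluded by \cite[Proposition 4.21]{Vi}. That proposition is shown to be incorrect in \cite{HN}. Nothing we use depends on it.
\end{rem}

\section{Torsion motives of higher levels}

Until Subsection \ref{last}, the field $k_0$ is algebraically closed, and
$$n\ge3,\qquad 0\le h\le n-2,\qquad k=k_0(t_1,\dots,t_{n-2-h}).$$
We will construct a motive of $p$-level $n$ and dimension $N+2+h$ over $k$. The main case is $h=0$.

\subsection{Rost motives over a base}

Let $\DM(V)$ be the category of modules over $p$-local motivic cohomology on a $k$-scheme $V$, with its six operations \cite{CD}. Isomorphisms in it are detected at the points of $V$ \cite[Proposition B.3]{BH}.

Let $V$ be smooth and $\alpha\in H^{n+1}(V)$. Call a smooth $V$-scheme {\it split} if $\alpha$ vanishes at its generic points, and hence at all its points. Let $\cx\in\DM(V)$ be the motive of the \v Cech simplicial scheme of the union of all split schemes. Let $\cw$ be the fibre of $\cx\to\one$. A henselian local ring has the cohomology of its residue field. So a field-valued point $x$ of $V$ lifts to a split scheme exactly when $\alpha(x)=0$. Thus $\cx$ commutes with restriction to points, as well as with smooth base change.

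By the norm residue theorem, $\alpha$ comes from a unique $\delta\in\hm^{n+1,n}(\cx)$. Let $\mu:\cx\to\cx\{N\}[1]$ be given by the integral Bockstein of $Q_1\cdots Q_{n-1}\delta$. Following Voevodsky, put
$$\cR=\operatorname{Sym}^{p-1}(\text{fibre of }\mu).$$
It is filtered with graded pieces $\cx\{jN\}$, $0\le j\le p-1$, and the piece $j=0$ is a quotient.

Suppose that $V=\operatorname{Spec}F$ and that $\alpha$ is a symbol. Let $X$ be a norm variety for it: a smooth projective $p$-generic splitting variety of dimension $(p-1)N$, which we take to be a projective space if $\alpha=0$. Then $\cx$ is the motive of the \v Cech scheme of $X$, and the following is known.
\begin{itemize}
\item[(R1)] $\cR$ is a summand of $M(X)$ \cite[Sections 5, 6]{Vo}, \cite[Appendix RM]{KM}.
\item[(R2)] The kernel of $H^*(F)\to H^*(F(X))$, which is the first diagonal of $\hm^{*,*}(\cx)$, equals $\alpha H^*(F)$. The annihilator of $\alpha$ is spanned by transfers from finite extensions splitting $\alpha$ \cite[Theorem 0.1]{WZ}.
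\item[(R3)] On the diagonals from $1$ to $pN$, the cohomology $\hm^{*,*}(\cx)$ is the direct sum of the isomorphic images of the first diagonal under $Q_I=\prod_{r\in I}Q_r$, $I\subset\{0,\dots,n\}$. This is \cite[Theorem 1.15]{MS}, reduced modulo $p$.
\end{itemize}
Also, by the norm residue theorem, $\hm^{a,b}(\cw)$ is $\hm^{a,b}(\cx)$ for $a>b$, and zero for $a\le b$.

\subsection{The symbol}

Choose a prime $\ell\ne p$, and extend the $\ell$-adic valuation to $v:k_0^*\to\qq$. Let $C/k_0$ be an elliptic curve with $v(j(C))=-1$. Over the completion it is a Tate curve $\mathbb G_m/q^\zz$ with $v(q)=1$. The following data are defined over $k_0$:
\begin{itemize}
\item the isogeny $C'=\mathbb G_m/q^{\ell\zz}\to C$, with kernel $G=\langle q\rangle$ of order $\ell$;
\item the class $\theta\in H^1(C)$ of the isogeny $\widetilde C\to C$ which extracts a $p$-th root of the Tate parameter;
\item a function $g$ on $C$ with divisor $\ell[1]-\ell[q^{1/\ell}]$.
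\end{itemize}
Let $Z$ be the support of $\dv g$, and $C^\circ=C\setminus Z$. Over $k$, put
$$U=C^\circ\times C^\circ\times C^h\times E\ \subset\ S=C\times C\times C^h\times E,$$
with coordinates $(x,y,y_1,\dots,y_h,z)$. Define
\begin{gather*}
\beta=(t_1)\cdots(t_{n-2-h})\,\theta(y_1)\cdots\theta(y_h),\qquad
\alpha_0=\theta(y)(g(x))+\theta(x)(g(y)),\\
\alpha=\beta\,\alpha_0\,u(z)\in H^{n+1}(U).
\end{gather*}
Since $H^2(C^\circ_{k_0})=0$, we have $\alpha_0=(\theta(x)+\theta(y))\,(g(x)g(y))$. So $\alpha$ is a symbol at every point. A non-generic point of $U$ has transcendence degree at most $n$ over $k_0$, so $\alpha$ vanishes there. From now on, $\cx,\cw,\cR\in\DM(U)$ refer to this $\alpha$.

\begin{lem}\label{spread}
There are a dense open $U_0\subset U$ and a smooth projective $X\to U_0$ of relative dimension $(p-1)N$, such that $\cx|_{U_0}$ is the motive of the \v Cech scheme of $X$, and $\cR|_{U_0}$ is a summand of the motive of $X$. The object $\cw$ vanishes on a Nisnevich neighbourhood of $U\setminus U_0$.
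\end{lem}

\begin{proof}
Spread out a norm variety from the generic point. At a non-generic point $t$, the class $\alpha$ vanishes on the henselization. This gives the last claim. It also shows that $X$ has a zero-cycle of degree prime to $p$ over the fraction field of the henselization, and so, by specialization, over $t\in U_0$. Hence the map from the \v Cech motive of $X$ to $\cx$ is an isomorphism at all points of $U_0$.

By (R1) and continuity, after shrinking $U_0$ there are a summand $R$ of the motive of $X$ and a generic isomorphism $R\to\cR$. Both objects become compact on $X$. So, after further shrinking, the map is an isomorphism on $X$, and hence after tensoring with $\cx$. Tensoring with $\cx$ changes neither object.
\end{proof}

Let $S'\to S$ be the $G\times G$-cover given by $C'\to C$ on the first two factors, and let $U',U_0'$ be the preimages of $U,U_0$. Put
$$e_0=1-\frac1\ell\sum_{\sigma\in G}\sigma,\qquad e=e_0\otimes e_0.$$
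Let $\cl\in\DM(S)$ be the image of $e$ on the motive of $S'$. For $\pi:U\to\operatorname{Spec}k$, write $\int\mathcal F=\pi_\#(\mathcal F\otimes\cl)$, and put
$$W=\int\cw,\qquad P=\int\cR,\qquad d=(p-1)N+h+3.$$

We can stratify $U\setminus U_0$ by smooth schemes on which $\cx=\one$. By Lemma \ref{spread} and localization,
\begin{equation}\label{size}
\begin{gathered}
P\text{ is an iterated extension of summands of motives }M(V)\{m\},\\
\text{with }V\text{ smooth},\quad m\ge0,\quad \dim V+m\le d.
\end{gathered}
\end{equation}

\subsection{Purity}

\begin{lem}\label{transl}
We have $e_0M(C')=0$. If $V$ is smooth, $\gamma\in H^n(V)$, and $\cw_\gamma$ is the object attached to the class $\gamma\theta$ on $V\times C'$, then $e_0$ kills the direct image of $\cw_\gamma$ on $V$.
\end{lem}

\begin{proof}
The elliptic curve $\widetilde C'=\widetilde C\times_CC'$ acts on $V\times C'$ by translations, and the action preserves $\gamma\theta$. So its motive acts on the direct image, and the effect of a translation depends only on its class in $\CH_0(\widetilde C')\otimes\zz_{(p)}$. Elements of $G$ lift to $\ell$-torsion points, whose class is that of the origin. So $G$ acts trivially. The same argument applies to $M(C')$.
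\end{proof}

Call $K\in\DM(k)$ {\it connective} if $\Hom(B,K[i])=0$ for all Chow motives $B$ and all $i>0$. Motives with compact support $M^c$ are connective, since these groups are higher Chow groups of negative index.

\begin{lem}\label{connective}
The motive $W$ is connective.
\end{lem}

\begin{proof}
First we show that $\pi_!(\cw\otimes\cl)=\pi_*(\cw\otimes\cl)$. Let $j:U\to S$ be the inclusion, and let $\mathcal K$ be the cone of $j_!\to j_*$ applied to $\cw\otimes\cl$. We need that $\mathcal K$ has zero direct image on $\operatorname{Spec}k$.

Pull back along $\widetilde C\to C$ in the variable $x$; this cover has sections over $Z$. The class $\alpha$ becomes $\gamma\,\theta(y)$, with $\gamma$ defined on $V=\widetilde C^\circ\times C^h\times E$. It extends to $V\times C$, and the attached object $\cw_\gamma$ vanishes on a Nisnevich neighbourhood of $V\times Z$. So $\cw_\gamma$ is both the $!$-extension and the $*$-extension of $\cw$ in the variable $y$. Hence the pull-back of $\mathcal K$ is the cone of the map between the two extensions of $\cw_\gamma\otimes\cl$ in the variable $x$. This cone vanishes near $y\in Z$. Its direct image along $y$ is zero by Lemma \ref{transl}, because $C$ is proper.

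Thus $\mathcal K|_{x\in Z}$ has zero direct image, and $\mathcal K|_{x,y\in Z}=0$. By symmetry, $\mathcal K|_{y\in Z}$ also has zero direct image. The Mayer--Vietoris triangle for these two closed subsets proves the claim.

By Lemma \ref{spread}, $\cw$ is the $*$-extension of its restriction to $U_0$. So $W$ is the fibre of a map $K\to eM^c(U'_0)$, where $K$ is the realization of a simplicial object formed by summands of $M^c(X\times_{U_0}\dots\times_{U_0}X\times_{U_0}U_0')$. Both terms are connective. It remains to see that $\Hom(B,eM^c(U_0'))=0$ for Chow motives $B$. By localization for Chow groups, this is a quotient of $\Hom(B,eM(S'))=0$.
\end{proof}

Put $T_0=\int\one$. By Lemma \ref{transl} and the Gysin triangle, $e_0M(C'\times_CC^\circ)$ is a summand of a sum of motives $\zz(1)[1]$ indexed by the punctures. So $T_0[2]$ is a Chow motive. Let $\widetilde U\to U$ be the cover given by $\widetilde C\to C$ in $x$ and $y$. It is split. The same description by punctures shows that $\int M(\widetilde U)\to T_0$ has a section. We fix one. It gives a decomposition
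\begin{equation}\label{dec}
\textstyle\int\cx=W\oplus T_0,\qquad\text{where }T_0\to\int\cx\text{ factors through }\int M(\widetilde U).
\end{equation}

\begin{prop}\label{pure}
There is a distinguished triangle $T\to P\to P'$, where $T=\bigoplus_{j=0}^{p-1}T_0\{jN\}$, and $P'$ is an effective torsion Chow motive, filtered with graded pieces $W\{jN\}$. Every endomorphism of $P$ induces a unique one of $P'$. Moreover, $\Ch^*(P'_F)=\Ch^*(P_F)$ for all $F/k$, where $\Ch^m=\hm^{2m,m}$.
\end{prop}

\begin{proof}
The motive $P$ has a filtration $P^j$ with graded pieces $(W\oplus T_0)\{jN\}$. So each $P^j[2]$ is connective. The inclusion of $T_0\{jN\}$ lifts to $P^j$, since the obstruction lies in $\Hom(T_0\{jN\},P^{j+1}[1])=0$. This defines $T\to P$. The cone $P'$ has graded pieces $W\{jN\}$, so it is connective.

We use Bondarko's weight structure \cite{Bo}, in which $B[i]$ has weight $i$ for a Chow motive $B$. By (\ref{size}), $P'$ is compact, effective and of weights $\le0$. In a weight decomposition, the map $w_{\le-1}P'\to P'$ vanishes by connectivity. So $P'$ is a Chow motive. It is torsion, because the split finite cover $\widetilde U$ gives $\cw\otimes\qq=0$. The last two claims hold because $T$ and $T[1]$ have no non-zero maps to $P'$, or to $\zz/p\{m\}$ over any field.
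\end{proof}

\subsection{Chow groups}

Let $c$ be an integer generating $\mathbb F_p^*$. Choose $\phi\in\operatorname{End}(E)$ with $\phi^*u=cu$ and $\phi^*\bar u=0$ modulo $p$. It acts on $U$ through the last factor, and $\phi^*\alpha=c\alpha$. Hence $\phi^*\cx=\cx$ and $\phi^*\mu=c\mu$. We get an isomorphism $\cR\cong\phi^*\cR$ which multiplies the $j$-th graded piece by $c^j$. It induces a filtered endomorphism $\Phi$ of $P$, equal to $c^j\phi_*$ on the $j$-th piece.

For a field $F/k$, consider the subcomplex $\bigoplus_t\alpha(t)H^*(F(t))$ of the Gersten complex of $U'_F$. Let $A^i$ be the $e$-part of its $i$-th cohomology.

\begin{lem}\label{A}
The operator $(\phi^*)^3(\phi^*-c)$ kills $A^i$. If $i\ge h+2$, then so does $(\phi^*)^3$.
\end{lem}

\begin{proof}
Write $U'=V\times E$ and $\alpha=\gamma u$, so that $\dim V=h+2$. Filtering by codimension on $V$ gives a spectral sequence with two rows. Here $E_1^{i,j}$ is the sum, over the points $t\in V_F$ of codimension $i$, of the groups $K^j$ of Proposition \ref{key} for the symbol $\gamma(t)$. By that proposition, $\phi^*$ kills the row $j=1$. Also, $(\phi^*)^2$ maps the row $j=0$ into $\gamma u$ times the Gersten complex of $V_F$, where $\phi^*$ acts as $c$. This proves the first claim.

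For the second, it suffices that $e$ kills the top cohomology of the Gersten complex of $V_F$. This group is a quotient of the same group for $C'\times C'\times C^h$, so Lemma \ref{transl} applies.
\end{proof}

\begin{lem}\label{ChW}
There are $\phi^*$-equivariant maps $A^i\to\hm^{*,*}(W_F)$ such that, for $m\le d$, the group $\Ch^m(W_F)$ lies in the image of $A^{m-N-1}$ under $Q_{n-1}\cdots Q_0$. In particular, it is zero for $m\le N$.
\end{lem}

\begin{proof}
Consider the spectral sequence for $\hm^{*,*}(W_F)$ given by the codimension of support on $U'_F$. Its first page is the $e$-part of the sum of the groups $\hm^{*,*}(\cw_t)$, $t\in U'_F$. The passage to the limit is allowed here. Indeed, by Lemma \ref{spread}, $\cx$ is the \v Cech motive of a scheme of finite type, and in each bidegree only a finite skeleton matters.

Number the rows by the diagonal in $\hm^{*,*}(\cw_t)$. By (R2), the lowest row is the first one, and its cohomology is $A^*$. The higher differentials lower the row, so we get edge maps from $A^i$ to the diagonal $i+1$. Milnor's operations are stable, so they act on the spectral sequence. We have $h+3\le n+1\le N$, and so $d\le pN$. By (R3), on the diagonals $\le d$ the second page is $\bigoplus_{I,i}Q_IA^i$.

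The part of $A^i$ with coefficients in $\alpha H^s$ has bidegree $(a,b)=(n+1+s+2i,\ n+s+i)$. For $s=0$ it is a quotient of $e\Ch^i(U'_F)=0$. So $2b-a\ge n$ on $A^i$, and $Q_IA^i$ can contribute to Chow groups only if $|I|\ge n$. If, in addition, $n\in I$, then its diagonal is at least
$$1+p^n+(1+p+\dots+p^{n-2})\ \ge\ (p-1)N+n+2\ >\ d.$$
This leaves $I=\{0,\dots,n-1\}$ and $i=m-N-1$.
\end{proof}

\begin{prop}\label{summand}
The motive $P'$ is the direct sum of the generalized eigen-summands of $\Phi$, with eigenvalues in $\mathbb F_p$. The summand $M$ with eigenvalue $c$ has $p$-level $\ge n$, and is a summand of the motive of a smooth projective variety of dimension $N+2+h$.
\end{prop}

\begin{proof}
By (\ref{size}), $\Ch^m(P'_F)=0$ for $m>d$. For $m\le d$, this group is filtered by subquotients of the groups $\Ch^{m-jN}(W_F)$, $0\le j\le p-1$. By Lemmas \ref{A} and \ref{ChW}, the $j$-th one is killed by $\Phi^3(\Phi-c^{j+1})$. So $\Phi^p-\Phi$ is nilpotent modulo $p$, by Lemma \ref{nil}. As $P'$ is torsion, it is nilpotent. This gives the decomposition.

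The eigenvalue $c$ can occur only for $j=0$ and $j=p-1$. The piece $j=p-1$ vanishes, because $m-(p-1)N\le h+3\le N$. So the map $M\to P'\to W$ presents $\Ch^m(M_F)$ as a quotient of the $c$-part of $\Ch^m(W_F)$. By the same two lemmas, $\Ch^m(M_F)=0$ for $m>N+2+h$ and all $F$. An effective Chow motive with this property is a summand of $M(X)$, for a smooth projective $X$ of dimension $N+2+h$ \cite[Proposition 5.4]{Vi}.

Let $\psi:M(X)\to M\to W$ be the composition. By construction, $W$ is the motive of a $p$-local spectrum $\mathbf W$, and we may view $\psi$ as a map $X_+\to\mathbf H\zz\wedge\mathbf W$. As $-1$ is a square in $k$, the operation $Q_r$ is a derivation. So $Q_r\psi^*\xi-\psi^*Q_r\xi=\pm(Q_r\psi)^*\xi$, where
$$Q_r\psi\in\Hom\big(M(X),\,W/p\,\{p^r-1\}[1]\big).$$
This group vanishes by Lemma \ref{connective}. Hence $\psi^*$ commutes with $Q_r$, and $\Ch^*(M_F)$ lies in the image of $Q_{n-1}$, by Lemma \ref{ChW}. Now apply Lemma \ref{crit}.
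\end{proof}

\subsection{Non-triviality}

\begin{prop}\label{nonzero}
The motive $M$ is non-zero.
\end{prop}

\begin{proof}
1) {\it The field.} The curve $E$ has good reduction at $v$. Extend $v$ to $k_0(E)$, with residue field the function field of the reduction. Adjoin variables $\xi,\eta,\xi',\eta',s_1,\dots,s_{n-2}$. Give them real valuations which, together with $1$, are linearly independent over $\qq$, and satisfy
$$v(\xi),v(\eta)\in(0,1/\ell),\qquad v(\xi'),v(\eta')\in(1/\ell,1).$$
Let $F$ be the completion, and embed $k$ by $t_i\mapsto s_{h+i}$. Then $H^*(F)$ is the exterior algebra on the classes of the variables over the cohomology of the residue field. So, for the tautological point $z_0\in E(F)$,
$$\Pi=(s_1)\cdots(s_{n-2})\,u(z_0)\,(\xi)(\eta)(\xi')(\eta')\ne0.$$

We denote points of $C'$ and $C$ by their Tate parameters, so that $\theta(\zeta)=(\zeta)$. Let $\psi\in k_0(C')^*$ and $v(\zeta)\notin\qq$. Write $\psi$ as a ratio of theta products. We see that $\psi(\zeta)$ is a power of $\zeta$, times a constant, times a unit congruent to $1$. Thus
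$$(\psi(\zeta))=\slp_\psi(v(\zeta))\cdot(\zeta),$$
where $\slp_\psi$ is the slope of the periodic piecewise linear function $v(\zeta)\mapsto v(\psi(\zeta))$. The slope $\slp_g$ is constant on $(0,1/\ell)$ and on $(1/\ell,1)$, and its two values differ by $\ell$. In particular,
\begin{equation}\label{zero}
\alpha_0(\xi,\eta)=\alpha_0(\xi',\eta')=0.
\end{equation}
Let $f\in k_0(C')$ have divisor $\ell[1]-\ell[q]$. Its slope has period $\ell$. It is $\pm(\ell-1)$ on $(0,1)$, and $\mp1$ on $(1,\ell)$.

2) {\it The class.} In $H^{n+3}(F(U'))$ consider
$$\omega=\beta\,u(z)\,\Big[\theta(y)(g(x))-\theta(\eta')(g(\xi'))\Big]\,\big(f(x/\xi')\big)\,\big(f(y/\eta')\big).$$
By Tsen's theorem, $\theta\cdot(f)=0$ in $H^2(k_0(C'))$. Hence
\begin{equation}\label{tsen}
\big(\theta(x)-\theta(\xi')\big)\big(f(x/\xi')\big)=0,\qquad\big(\theta(y)-\theta(\eta')\big)\big(f(y/\eta')\big)=0.
\end{equation}
On $U'_F$, the class $\omega$ can ramify only along $x\in G\xi'$ and $y\in G\eta'$. On the first divisors the bracket equals $(\theta(y)-\theta(\eta'))(g(\xi'))$, so the residue is zero by (\ref{tsen}). On the second ones it equals $\alpha_0-(\theta(x)-\theta(\xi'))(g(\eta'))$, by (\ref{zero}). So the residue there is a multiple of $\alpha$.

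Therefore $\omega$ is unramified on every split $U'_F$-scheme. It defines a morphism from $(\int\cx)_F$ to the sheaf of unramified cohomology. Writing $H_0(K)=\Hom(\zz,K_F)$, we get a homomorphism
$$\textstyle\chi:H_0(\int\cx)\to H^{n+3}(F),\qquad \chi\circ\phi_*=c\,\chi .$$
By (\ref{tsen}), $\omega$ is divisible by $\theta(y)$, so it vanishes over $\widetilde U$. By (\ref{dec}), $\chi$ kills $H_0(T_0)$. Motives of smooth simplicial schemes have no Suslin homology in negative degrees, and their twists by $\{jN\}$, $j>0$, have none in degrees $\le0$. Hence $H_0(P')=H_0(\int\cx)/H_0(T_0)$. So $\chi$ factors through $H_0(P')$, and then through its $c$-part $H_0(M)$. It remains to show that $\chi\ne0$.

3) {\it The value.} By (\ref{zero}), $\alpha$ vanishes at the points
$$\mathbf x_{ij}=(q^i\xi,\,q^j\eta,\,s_1,\dots,s_h,\,z_0)\in U'(F).$$
So they lift to split schemes, and we get a class $e[\mathbf x_{00}]\in H_0(\int\cx)$. Put $\sigma=\slp_g(v(\xi))$ and $\sigma'=\slp_g(v(\xi'))$. Then
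$$\big[\sigma(\eta)(\xi)-\sigma'(\eta')(\xi')\big](\xi/\xi')(\eta/\eta')=(\sigma-\sigma')\,(\eta)(\xi)(\xi')(\eta').$$
Hence, with a sign independent of $i$ and $j$,
$$\omega(\mathbf x_{ij})=\pm\ell\cdot\slp_f\big(v(\xi/\xi')+i\big)\cdot\slp_f\big(v(\eta/\eta')+j\big)\cdot\Pi .$$
The sum of these values over $i$, or over $j$, modulo $\ell$ is zero. For $i=j=0$ both arguments lie in $(-1,0)$, where the slope is $\mp1$. So $\chi(e[\mathbf x_{00}])=\omega(\mathbf x_{00})=\pm\ell\,\Pi\ne0$.
\end{proof}

\subsection{The optimal bound}\label{last}

\begin{thm}\label{main}
Let $k_0$ be any field of characteristic zero, $p$ a prime, $n\ge1$ and $N=\frac{p^n-1}{p-1}$.
\begin{itemize}
\item[$(1)$] A torsion motive $(X,\rho)$ of $p$-level $n$ over $k_0$ has $\dim X\ge N+1$ if $n\le2$, and $\dim X\ge N+2$ if $n\ge3$.
\item[$(2)$] For $n\le2$, equality is attained over $k_0$.
\item[$(3)$] For $n\ge3$ and $0\le h\le n-2$, there is a torsion motive $(X,\rho)$ of $p$-level $n$ over $k_0(t_1,\dots,t_{n-2-h})$ with $\dim X=N+2+h$. In particular, equality is attained over $k_0(t_1,\dots,t_{n-2})$.
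\end{itemize}
\end{thm}

\begin{proof}
Part (1) is Proposition \ref{lower}. For algebraically closed $k_0$, part (2) follows from Proposition \ref{small} by base change, and part (3) from Propositions \ref{summand} and \ref{nonzero}.

In general, let $K$ be the required ground field, and take the example for $\overline{k_0}$. The variety, the torsion projector and the vanishing of the $K(n-1)$-motive descend to a finite extension $K'/K$. Regard $X$ as a variety over $K$. Then $X\times_{K'}X$ is a union of components of $X\times_KX$, and this inclusion respects composition of correspondences in every oriented theory. So we get a motive over $K$ of the same dimension and level.
\end{proof}

\begin{cor}\label{false}
The bound $\dim X\ge N+\lceil n/2\rceil$ of \cite[Conjecture 3.20]{Vi} fails for every prime $p$ and every $n\ge5$, for instance over $\qq(t_1,\dots,t_{n-2})$ and over $\mathbb C(t_1,\dots,t_{n-2})$.
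\end{cor}

\begin{rem}\label{conn}
Requiring $X$ to be connected does not save the conjecture. Let $m=\dim X$. The components of $X$ are birational to distinct subvarieties of codimension two in $\pp^{m+2}$. After blow-ups, these become smooth and disjoint, and map birationally to the components. Blowing them up gives a rational variety whose motive contains $M\{1\}$. Its dimension can be taken to be $N+4$, which violates the conjecture for $n\ge9$.
\end{rem}

\section{Appendix: symbols on an elliptic curve}

Here $F$ is any field containing $\overline\qq$, and $E,u,\bar u,\phi,c$ are as above. We prove the statement used in Lemma \ref{A}. The first step is a form of Abel's theorem for twisted sheaves.

\begin{lem}\label{abel}
Let $a\in F^*$ and $f\in F(E)^*$. If $(a)u$ vanishes at all points of $\dv f$, then $(a)u(f)\in(a)u\,H^1(F)$.
\end{lem}

\begin{proof}
Let $\ca$ be the cyclic Azumaya algebra of degree $p$ on $E_F$ with class $(a)u$. We may assume that its generic fibre $\ca_{F(E)}$ is a division algebra. Let $D$ be a divisor at whose points $\ca$ splits. The completed stalks there are matrix algebras. So there is a locally principal right $\ca$-module $I_D\subset\ca_{F(E)}$ of reduced norm $\mathcal O(D)$.

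Over $\overline F$ we have $\ca=\mathcal End(V)$, and $I_D$ corresponds to a bundle $V_D$ of rank $p$ with determinant $(\det V)(D)$. Its Harder--Narasimhan filtration descends to a filtration of $I_D$ by submodules. As $\ca_{F(E)}$ is a division algebra, $V_D$ is semistable.

Choose a multiple $D$ of the origin with $\deg V_D$ prime to $p$, and put $D'=D+\dv f$. Then $V_D$ and $V_{D'}$ are stable and have the same determinant. By \cite{At}, they are isomorphic. So $\Hom_\ca(I_{D'},I_D)$ is one-dimensional, and is spanned by an isomorphism. This is multiplication by an element of $\ca_{F(E)}$ whose reduced norm has divisor $\dv f$. Finally, $(a)u$ annihilates the classes of reduced norms.
\end{proof}

The dual isogeny satisfies $\hat\phi^*u=0$. For $x\in E(F)$, there is a function $f_x$ with
$$\dv f_x=\phi^*[x]-D_x,\qquad D_x=\phi^*[0]+[\hat\phi x]-[0].$$
The class $u$ vanishes at the points of $D_x$, and equals $c^{-1}u(x)$ at the points of $\phi^*[x]$.

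\begin{lem}\label{norm}
Let $\gamma\in H^n(F)$ be a symbol, $n\ge2$. If $\gamma u(x)=0$, then $\gamma u(f_x)\in\gamma u\,H^1(F)$.
\end{lem}

\begin{proof}
By a transfer argument, we may assume that all finite extensions of $F$ have $p$-power degree, and that $\gamma\ne0$. By (R2), $u(x)$ is a sum of norms from splitting fields of $\gamma$. By Rost's norm principle, it is then a norm from a single splitting field $F(\sqrt[p]a)$; see \cite[Theorem 1.21]{SJ} and \cite[Theorem 0.7]{HW}. (For $p=2$, this follows by writing a value of the Pfister form of $\gamma$ as a square plus a value of its pure part.) So $(a)u(x)=0$. By the norm residue theorem, a class split by $F(\sqrt[p]a)$ is divisible by $(a)$. Now apply Lemma \ref{abel} to $f_x$.
\end{proof}

\begin{prop}\label{key}
Let $\gamma\in H^n(F)$ be a symbol, $n\ge2$. Let $K^0$ and $K^1$ be the kernel and the cokernel of the residue map
$$\partial:\ \gamma u\,H^*(F(E))\longrightarrow\bigoplus_{x\in E_F}\gamma u(x)\,H^*(F(x)).$$
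Then $\phi^*K^1=0$ and $(\phi^*)^2K^0\subset\gamma u\,H^*(F)$.
\end{prop}

\begin{proof}
The group $K^1$ is spanned by transfers of elements $[x]\,\gamma u(x)\lambda$, with $x$ rational over a finite extension and $\lambda$ constant. The pull-back of such an element under $\phi$ is $\pm c\,\partial\big(\gamma u(f_x)\lambda\big)$. This proves the first claim.

Let $\gamma u\lambda\in K^0$. By (R2), $\partial\lambda=\sum\operatorname{Tr}_{F_i/F}([x_i]\lambda_i)$, where $x_i\in E(F_i)$, $\gamma u(x_i)=0$ and $\lambda_i\in H^*(F_i)$. Put
$$\lambda'=\phi^*\lambda-\sum\operatorname{Tr}_{F_i/F}\big((f_{x_i})\lambda_i\big).$$
By Lemma \ref{norm}, $\phi^*(\gamma u\lambda)\equiv c\,\gamma u\lambda'$ modulo $\gamma uH^*(F)$. So it suffices to show that $\phi^*(u\lambda')\in uH^*(F)$.

We have $\partial\lambda'=\sum\operatorname{Tr}_{F_i/F}(D_{x_i}\lambda_i)$, so $u\lambda'$ is unramified. It therefore comes from $H^*(E_F)=H^*(E)\otimes H^*(F)$. Write $u\lambda'=\xi_0+u\xi_1+\bar u\xi_2$, with $\xi_i\in H^*(F)$. This unramified class dies on the cover defined by $u$, which has a rational point over the origin. Hence $\xi_0=0$, and $\phi^*(u\lambda')=c\,u\xi_1$.
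\end{proof}

\end{document}
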